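\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\def\BB{{\mathbf{B}}}
\def\BC{{\mathbf{C}}}
\def\BP{{\mathbf{P}}}
\def\BZ{{\mathbf{Z}}}
\def\Bs{{\mathbf{s}}}
\def\CR{{\mathcal{R}}}
\def\GL{\operatorname{GL}}
\def\reg{\operatorname{reg}}

\title{Translated orbits and presentations of braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bessis showed that a regular degree of a complex reflection group yields a
positive homogeneous presentation of its braid group, whose generators
multiply to a root of the full twist. We give a shorter proof, which applies
to every regular number. The generators are found on a generic translate of
the image in $V/W$ of a regular eigenline. No special system of basic
invariants is needed, and the Zariski-type step reduces to dragging one arc
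in the plane.
\end{abstract}

\maketitle

\section*{Introduction}

The braid group of a finite Coxeter group has a presentation by positive
homogeneous relations, and imposing the orders of the reflections gives back
the Coxeter group. Brou\'e, Malle and Rouquier \cite{BMR} obtained
presentations of this kind for most complex reflection groups, one type at a
time. A uniform explanation was found by Bessis \cite[Theorem 0.1]{Be1}, who
proved the following theorem when $W$ is irreducible and $d$ is one of its
degrees. We will need neither restriction.

\begin{theo}
\label{main}
Let $W\subset\GL(V)$ be a finite complex reflection group with $N$
reflections and $N^*$ reflecting hyperplanes. Write $d_1,\dots,d_r$ for its
degrees and $d_1^*,\dots,d_r^*$ for its codegrees. Let $d$ be a regular number
for $W$ and put $\zeta:=e^{2i\pi/d}$. Then $n:=(N+N^*)/d$ is an integer, and
the braid group $\BB(W)$ contains elements $\Bs_1,\dots,\Bs_n$, with images
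$s_1,\dots,s_n$ in $W$, such that:
\begin{itemize}
\item[(a)] Each $\Bs_k$ is a generator-of-the-monodromy, and each $s_k$ is a
reflection.
\item[(b)] The $\Bs_k$ generate $\BB(W)$, and the $s_k$ generate $W$.
\item[(c)] The braid $(\Bs_1\cdots\Bs_n)^d$ is pure, and central in $\BB(W)$.
\item[(d)] The element $c:=s_1\cdots s_n$ is $\zeta$-regular. On $V^*$, it has
eigenvalues $\zeta^{d_k-1}$, and its inverse has eigenvalues
$\zeta^{d_k^*+1}$ $(1\leq k\leq r)$.
\item[(e)] The group $\BB(W)$ has a presentation
$\langle \Bs_1,\dots,\Bs_n \mid \CR\rangle$ in which each relation equates two
positive words of the same length.
\item[(f)] For any such $\CR$, adding the relations $\Bs_k^{e_k}=1$, where
$e_k$ is the order of $s_k$, gives a presentation of $W$.
\end{itemize}
\end{theo}

As in the construction of \cite{Be1}, the generators form a list whose entries
are not asserted to be distinct. Identifying equal entries only adds true
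relations, so it does not affect (e) or (f). The eigenvalues in (d) are those
printed in \cite{Be1}, where the space is not named. On $V$ the roles of $c$
and $c^{-1}$ are exchanged, as one already sees in rank one.

The proof in \cite{Be1} has three geometric steps. First, Springer's
description of the union of the $\zeta$-eigenspaces and a change of basic
invariants make the discriminant monic in one coordinate. Next, a Zariski
theorem for lines in that direction is deduced from the exact sequence of a
fibration, by lifting generators-of-the-monodromy from the base. Finally, a
separate deformation identifies the product of the generators. The second step
can be shortened with the classical section at infinity (compare \cite{Be2} and
\cite[\S4.2]{BeMi}), but this still requires the first. The later accounts we
know either quote the theorem \cite{GM,CCPP} or keep the monic coordinates
\cite{BeMi,Be3}.

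We replace the line by a curve. If $v$ is a regular $\zeta$-eigenvector, the
image of $t^{1/d}v$ in $V/W\simeq\BC^r$ is a polynomial function $\gamma(t)$.
Along every translate $\gamma(t)+y$, the discriminant is automatically monic in
$t$, so the first step disappears. The translation parameter $y$ ranges over
$V/W$ itself, so a loop in the regular orbit space is already a loop of
parameters and nothing has to be lifted. One family of large circles then gives
both the generation statement and the value of the product.

This choice of curves is what we believe to be new in the proof. Following
roots with a basepoint at infinity goes back to Zariski and Van Kampen
\cite{vK}, and an isotopy with two marked points like ours appears in
\cite[\S4]{Be2}. Zariski theorems for non-linear sections and for general
translates have been proved by Shimada \cite{Sh}, Koll\'ar \cite{Ko} and
Koll\'ar--Landesman \cite{KL}; we use none of them. The deduction of (e) rests
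on Garside's device \cite{Ga}, as it does in \cite{Be1}, and that of (f)
follows \cite[2.14, 2.18]{BMR}. The only results on reflection groups that we
assume are the classical ones recalled in \S\ref{invariants}.

\section{Invariants, discriminant, regular elements}

Let $V$ be a complex vector space of dimension $r$, and let $W\subset\GL(V)$ be
a finite group generated by reflections. We assume $W\neq1$, since otherwise
there is nothing to prove.

\subsection{Invariants}
\label{invariants}
We use three standard facts.
\begin{itemize}
\item The algebra $\BC[V]^W$ is generated by algebraically independent
homogeneous polynomials $f_1,\dots,f_r$, of degrees $d_1,\dots,d_r$, and
$f:=(f_1,\dots,f_r)$ identifies $V/W$ with $\BC^r$ \cite{ST,Ch}.
\item The stabilizer of a vector is generated by the reflections it contains
\cite{St}.
\item The $\BC[V]^W$-modules of equivariant polynomial maps $V\to V^*$ and
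$V\to V$ are free of rank $r$, with homogeneous bases of degrees $d_k-1$ and
$d_k^*+1$ respectively \cite[Chapter 6]{OT}. The second statement defines the
codegrees.
\end{itemize}
We fix an arbitrary choice of $f$. Let $\BC^\times$ act linearly on $\BC^r$ by
\begin{equation}
\label{action}
\tau\cdot(x_1,\dots,x_r):=(\tau^{d_1}x_1,\dots,\tau^{d_r}x_r),
\end{equation}
so that $f(\tau v)=\tau\cdot f(v)$.

\subsection{Discriminant}
For each reflecting hyperplane $H$, let $l_H$ be a linear equation of $H$. Its
pointwise stabilizer $W_H$ is cyclic, say of order $e_H$. The product
$\prod_H l_H^{e_H}$ is invariant. Indeed, a reflection in $H$ fixes
$l_H^{e_H}$ and multiplies the product of the other factors by a scalar, which
is $1$ by restriction to $H$. We define the discriminant $\Delta$ by
$$\Delta\circ f=\prod_H l_H^{e_H}.$$
As $\sum_H e_H=N+N^*$, we have $\Delta(\tau\cdot x)=\tau^{N+N^*}\Delta(x)$.

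The polynomial $\Delta$ is reduced. For if $A$ is a non-constant factor, then
$A\circ f$ vanishes on some $H$. Being $W_H$-invariant, it is divisible by
$l_H^{e_H}$, and so $A^2$ cannot divide $\Delta$.

Let $V^{\reg}$ be the complement of the reflecting hyperplanes, and let
$U:=\{\Delta\neq0\}$. The action of $W$ on $V^{\reg}$ is free, so
$f:V^{\reg}\to U$ is a Galois covering. For $v\in V^{\reg}$ and $p:=f(v)$, put
$\BP(W):=\pi_1(V^{\reg},v)$ and $\BB(W):=\pi_1(U,p)$. In the exact sequence
$$1\longrightarrow\BP(W)\longrightarrow\BB(W)\longrightarrow W
\longrightarrow1,$$
a loop is sent to $w$ when its lift starting at $v$ ends at $wv$. Theorem
\ref{main} does not depend on the choice of $v$.

\subsection{Regular elements}
An element of $W$ is \emph{$\xi$-regular} if it has an eigenvector in
$V^{\reg}$ with eigenvalue $\xi$. Its order is then called a \emph{regular
number}; by freeness, it equals the order of $\xi$.

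Let $d$ be a regular number and $\zeta:=e^{2i\pi/d}$. Taking a suitable power
of a regular element of order $d$, we find $w\in W$ and $v\in V^{\reg}$ with
$wv=\zeta v$. We use this $v$ as basepoint. Since $f(\zeta v)=f(wv)=f(v)$, we
have $\zeta\cdot p=p$. Hence
\begin{equation}
\label{rho}
\rho(\theta):=e^{2i\pi\theta/d}\cdot p\qquad(0\leq\theta\leq1)
\end{equation}
is a loop in $U$. The next lemma is well known (see \cite{BrMi} for (i) and
\cite{Sp} for (ii)).

\begin{lemma}
\label{regular}
\begin{itemize}
\item[(i)] The braid $[\rho]$ has image $w$, and $[\rho]^d$ is pure and
central.
\item[(ii)] On $V^*$, the eigenvalues of $w$ are the $\zeta^{d_k-1}$, and those
of $w^{-1}$ are the $\zeta^{d_k^*+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The lift $\theta\mapsto e^{2i\pi\theta/d}v$ ends at $wv$, and $w^d=1$. The
braid $[\rho]^d$ is represented by $\theta\mapsto e^{2i\pi\theta}\cdot p$. It
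commutes with the class of any loop $\lambda$, because of the torus
$(\theta,a)\mapsto e^{2i\pi\theta}\cdot\lambda(a)$.

(ii) Let $M$ be $V^*$ or $V$, and let $\psi_1,\dots,\psi_r$ be a homogeneous
basis of the equivariant maps $V\to M$. Every vector of $M$ is the value at $v$
of such a map: interpolate on the free orbit $Wv$ and average. So the
$\psi_k(v)$ form a basis of $M$, and
$w\psi_k(v)=\psi_k(\zeta v)=\zeta^{\deg\psi_k}\psi_k(v)$. Finally, $w^{-1}$ on
$V^*$ is the transpose of $w$ on $V$.
\end{proof}

\section{A Zariski theorem for translated orbits}

Reflection groups play no part in this section. We let $D$ be any non-constant
reduced polynomial on $\BC^r$, and $U:=\{D\neq0\}$.

\subsection{Generators-of-the-monodromy}
\label{meridians}
Take a small holomorphic disc crossing $\{D=0\}$ transversally at a smooth
point. A \emph{generator-of-the-monodromy} is the class of a loop in $U$ which
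follows a path to the boundary of the disc, goes once around it positively, and
returns along the same path.

Near a smooth point, $U$ is the product of a punctured disc and a ball, and the
smooth points lying on a given irreducible component form a connected set. So
all generators-of-the-monodromy around one component are conjugate. The winding
number of an irreducible factor of $D$ is a morphism $\pi_1(U)\to\BZ$. It takes
the value $1$ on those around the corresponding component and $0$ on the
others.

We also record two elementary facts.

\begin{lemma}
\label{plane}
\begin{itemize}
\item[(i)] Let $\delta$ be a non-zero polynomial and
$\Omega:=U\cap\{\delta\neq0\}$. Every loop in $U$ based at a point of $\Omega$
is homotopic to a loop in $\Omega$.
\item[(ii)] Let $z_k(a)$, $0\leq a\leq1$, be finitely many points moving
continuously in $\BC$ without colliding. There is an isotopy $(\varphi_a)$ of
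$\BC$, starting at the identity, with $\varphi_a(z_k(0))=z_k(a)$ for all $k$
and $a$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Make the loop polygonal, with vertices in $\Omega$. The complex line
through an edge contains finitely many zeros of $\delta$; bypass them by small
half-circles.

(ii) Let $\varepsilon>0$ bound the mutual distances from below, and put
$\chi(z):=\max(0,1-|z|/\varepsilon)$. When $|a-a_0|$ is small, the map
$$z\longmapsto z+\sum_k\chi(z-z_k(a_0))\,(z_k(a)-z_k(a_0))$$
is the identity plus a contraction, hence a homeomorphism. It sends $z_k(a_0)$
to $z_k(a)$. Subdivide $[0,1]$ and compose.
\end{proof}

\subsection{The main construction}
Suppose that $D(\tau\cdot x)=\tau^mD(x)$ for an action \eqref{action} with
positive integer weights $d_k$. Suppose also that $p=(p_1,\dots,p_r)\in U$ is
fixed by $e^{2i\pi/d}$. We scale $D$ so that $D(p)=1$, and define $\rho$ by
\eqref{rho}.

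We have $p_k=0$ unless $d$ divides $d_k$. Therefore
$$\gamma(t):=(p_1t^{d_1/d},\dots,p_rt^{d_r/d})$$
is a polynomial map $\BC\to\BC^r$, with $\gamma(0)=0$ and
$\gamma(\tau^d)=\tau\cdot p$. For $y\in\BC^r$, put
$$Q(t,y):=D(\gamma(t)+y).$$
Homogeneity gives $Q(\tau^d,y)=\tau^mD(p+\tau^{-1}\cdot y)$. The last factor
tends to $1$ as $\tau\to\infty$, and equals $1$ if $y=0$. Thus $n:=m/d$ is an
integer, \emph{$Q$ is monic of degree $n$ in $t$}, and $Q(t,0)=t^n$.

The polynomial $Q$ is reduced, being obtained from $D(y)$ by the automorphism
$(t,y)\mapsto(t,\gamma(t)+y)$. By Gauss's lemma, its discriminant $\delta(y)$
with respect to $t$ is a non-zero polynomial. Put
$\Omega:=U\cap\{\delta\neq0\}$. For $y\in\Omega$, the $n$ roots of $Q(t,y)$ are
simple. They are also non-zero, since $Q(0,y)=D(y)$.

For \emph{every} $y\in\BC^r$, let $R(y)$ be $1$ plus the largest modulus of a
root of $Q(t,y)$. This is continuous in $y$ because $Q$ is monic, and $R(0)=1$.
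We obtain a continuous family of loops in $U$,
$$h_y(\theta):=\gamma\bigl(R(y)e^{2i\pi\theta}\bigr)+y\qquad(y\in\BC^r),$$
with $h_0=\rho$. Their basepoints define a continuous map $\sigma:\BC^r\to U$,
$y\mapsto h_y(0)$.

Fix $y_0\in\Omega$. Let $F$ be the complement in $\BC$ of the roots of
$Q(t,y_0)$, and define $\iota:F\to U$ by $\iota(t):=\gamma(t)+y_0$.

\begin{lemma}
\label{drag}
The map $\iota$ is surjective on fundamental groups.
\end{lemma}

\begin{proof}
Let $\lambda$ be a loop in $U$ based at $y_0=\iota(0)$. By Lemma
\ref{plane}~(i), we may assume that it lies in $\Omega$. As $a$ runs from $0$
to $1$, the points $0$ and $R(\lambda(a))$ and the $n$ roots of
$Q(t,\lambda(a))$ move without colliding. Let $(\varphi_a)$ be an isotopy
following these $n+2$ points.

Choose a path $\alpha$ in $F$ from $0$ to $R(y_0)$, and put
$\alpha_a:=\varphi_a\circ\alpha$. This path goes from $0$ to $R(\lambda(a))$
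and avoids the roots of $Q(t,\lambda(a))$. Hence
$$(a,b)\longmapsto\gamma(\alpha_a(b))+\lambda(a)$$
maps the unit square into $U$. Its sides $a=0$ and $a=1$ are
$\iota\circ\alpha_0$ and $\iota\circ\alpha_1$, and its sides $b=0$ and $b=1$
are $\lambda$ and $\sigma\circ\lambda$. The loop $\sigma\circ\lambda$ is
null-homotopic, since $\sigma$ is defined on all of $\BC^r$. Therefore
$[\lambda]=\iota_*[\alpha_0\alpha_1^{-1}]$.
\end{proof}

The group $\pi_1(F,R(y_0))$ is generated by $n$ simple loops, one around each
root, whose product is the positive circle $|t|=R(y_0)$. By Lemma \ref{drag},
their images generate $\pi_1(U,\sigma(y_0))$, and the product of these images
is $[h_{y_0}]$. At each root, the derivative of $D(\gamma(t)+y_0)$ is non-zero,
so the curve crosses $\{D=0\}$ transversally at a smooth point. The images are
thus generators-of-the-monodromy. Finally, let $y$ go from $y_0$ to $0$ along a
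segment. Changing the basepoint along $\sigma(y)$ turns $[h_{y_0}]$ into
$[h_0]=[\rho]$. We have proved:

\begin{theo}
\label{zariski}
Let $D$ be a non-constant reduced polynomial which is homogeneous of weight $m$
for an action \eqref{action} with positive weights. Let $p$ be a point of
$U=\{D\neq0\}$ fixed by $e^{2i\pi/d}$. Then $d$ divides $m$, and $\pi_1(U,p)$
is generated by $m/d$ generators-of-the-monodromy whose product is $[\rho]$.
\end{theo}

\section{Presenting the braid group}

We now prove Theorem \ref{main}, with the notation of Section 1. Apply Theorem
\ref{zariski} to $D=\Delta$ and $p=f(v)$. It shows that $n=(N+N^*)/d$ is an
integer, and provides generators-of-the-monodromy $\Bs_1,\dots,\Bs_n$ which
generate $\BB(W)$ and satisfy $\Bs_1\cdots\Bs_n=[\rho]$. This proves (b), and
Lemma \ref{regular} gives (c) and (d), with $c=w$.

The irreducible components of $\{\Delta=0\}$ are the sets $f(H)$. The next
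lemma completes (a).

\begin{lemma}
\label{local}
Let $\Bs\in\BB(W)$ be a generator-of-the-monodromy around $f(H)$. Its image in
$W$ is a reflection of order $e_H$. Every generator-of-the-monodromy around $H$
in $\BP(W)$ is conjugate in $\BB(W)$ to $\Bs^{e_H}$.
\end{lemma}

\begin{proof}
A point of $H$ lying on no other reflecting hyperplane has stabilizer $W_H$.
Near it, $f$ is the quotient by $W_H$, and so has the form
$(u,z)\mapsto(u^{e_H},z)$ with $H=\{u=0\}$. A small circle around $f(H)$
therefore lifts to $1/e_H$ of a circle around $H$. This proves the lemma for
suitable local loops, and the general case follows by conjugation
(\S\ref{meridians}).
\end{proof}

\begin{proof}[Proof of (e)]
Let $\CR$ consist of \emph{all} equalities between positive words in the
$\Bs_k$ that hold in $\BB(W)$. The two sides of each have the same length,
namely the winding number of $\Delta$. Let
$G:=\langle\Bs_1,\dots,\Bs_n\mid\CR\rangle$. We must show that the surjection
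$G\to\BB(W)$ is injective.

Let $z$ be the word $(\Bs_1\cdots\Bs_n)^d$. By (c), each equality
$z\Bs_k=\Bs_kz$ belongs to $\CR$, so $z$ is central in $G$. Write $z=x\Bs_ky$
with $x,y$ positive words. In $G$ we have $z=x^{-1}zx=\Bs_kyx$, whence
$\Bs_k^{-1}=z^{-1}yx$. Every element of $G$ thus has the form $z^{-q}u$, with
$q\geq0$ and $u$ a positive word. If it is trivial in $\BB(W)$, then $u=z^q$
belongs to $\CR$, so it is trivial in $G$.
\end{proof}

\begin{proof}[Proof of (f)]
The $\Bs_k^{e_k}$ lie in $\BP(W)$, and we must show that they generate it as a
normal subgroup of $\BB(W)$. Apply Theorem \ref{zariski} to $\prod_Hl_H$ on
$V$, with all weights equal to $1$ and $d=1$. It shows that $\BP(W)$ is
generated by generators-of-the-monodromy. Take one of them, around $H$. Some
$\Bs_k$ turns around $f(H)$, since otherwise the winding number of the
corresponding factor of $\Delta$ would vanish on all of $\BB(W)$. By Lemma
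\ref{local}, the chosen element is conjugate to $\Bs_k^{e_k}$.
\end{proof}

\section{Complements}

\subsection{Positive presentations without the classification}
To apply the theorem of \cite{Be1} to every irreducible group, one checks on
the Shephard--Todd list that some degree is regular. This check is no longer
needed, because $1$ is always a regular number.

\begin{coro}
The braid group of any finite complex reflection group has a positive
homogeneous presentation on $N+N^*$ generators-of-the-monodromy whose product
is the full twist $\theta\mapsto e^{2i\pi\theta}\cdot p$.
\end{coro}

\subsection{An example}
In type $B_2$, take $f=(x_1^2+x_2^2,\,x_1^2x_2^2)$. Then
$\Delta=X_2(X_1^2-4X_2)$, of weight $8$. The degree $2$ is regular, but
$\Delta$ is not monic in $X_1$. A generic line of direction $X_1$ misses the
component $X_2=0$, so its loops cannot generate the braid group, and the method
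of \cite{Be1} has to change $f$. Here we may take $p=(1,1)$, so that
$\gamma(t)=(t,t^2)$. Along a translate of this parabola, the discriminant is
$$(t^2+y_2)\bigl((t+y_1)^2-4(t^2+y_2)\bigr).$$
It has degree $4$ in $t$ for every $y$. For generic $y$, its four roots give
the four generators of Theorem \ref{main}.

\end{document}
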